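\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\DeclareMathOperator{\secat}{secat}
\DeclareMathOperator{\relcat}{relcat}
\DeclareMathOperator{\Pushcat}{Pushcat}
\DeclareMathOperator{\Relcat}{Relcat}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\compl}{compl}
\DeclareMathOperator{\Compl}{Compl}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Map}{Map}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

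\title[The exact value of strong relative category]{The exact value of strong relative category and strong complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Doeraene and El Haouari proved that the strong relative category of a map equals its sectional category or exceeds it by one. We give a criterion that decides between the two cases: for $n\geq3$, a map has strong relative category at most $n$ exactly when it is a coherent coalgebra over the $n$-th Ganea construction.

For a $(k-1)$-connected map of relative category $n$ and relative dimension at most $(2n+1)k-3$, no coherence is needed, and the relative, pushout and strong relative categories agree. Finite complexes show that this range is optimal, also in category two and without simple connectivity. We prove as well that pushout category and strong relative category are different invariants.

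As an application, strong complexity equals topological complexity as soon as the latter exceeds the dimension of the space.
\end{abstract}

\maketitle

The main theorem of Doeraene and El Haouari \cite[Theorem 18]{DH}, which extends a theorem of Takens, states that every map $\iota\colon A\to X$ satisfies
$$\secat(\iota)\leq\relcat(\iota)\leq\Pushcat(\iota)\leq\Relcat(\iota)\leq\secat(\iota)+1.$$
The purpose of this paper is to remove the uncertainty of one for maps of spaces. Suppose that $\iota$ is $(k-1)$-connected, with $k\geq1$.

The first section contains three results. Theorem~\ref{coalg} holds in all dimensions: if $nk\geq3$, then $\Relcat(\iota)\leq n$ if and only if $X$ is a coalgebra over the Ganea comonad $G_n$ on spaces under $A$. For $n\geq3$ there is thus no hypothesis on the map. Theorem~\ref{range} says that if $\dim(X,A)\leq(2n+1)k-3$, then $\relcat(\iota)\leq n$ already implies $\Relcat(\iota)\leq n$, whatever the fundamental groups are. Theorems~\ref{sharp} and~\ref{push} show that this implication fails one dimension higher whenever $nk\geq3$, except possibly when $n=1$ and $k$ is even. The maps of Theorem~\ref{push} have $\Pushcat<\Relcat$. In the second section, these results are applied to the diagonal map.

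The closest earlier work concerns the case $A=*$, where the invariants are the category $\cat$ and the strong category $\Cat$. There, Ganea comonads were introduced by Deligiannis \cite{Del}. The case $n=1$ of Theorem~\ref{coalg} is then the recognition principle for suspensions; see Hopkins \cite{Hop}, Klein, Schw\"anzl and Vogt \cite{KSV}, and Blomquist and Harper \cite{BH}, whose method of cubical estimates we follow. The case $A=*$ of Theorem~\ref{range} is due to Clapp and Puppe \cite{CP}, after Ganea \cite{Gan}. Spaces with $\cat=n<\Cat$ were found by Berstein and Hilton \cite{BeH} for $n=1$, by Dupont \cite{Dup} for $n=3$, and by Stanley \cite{Sta}, using Hopf invariants, for all $n$. What Theorem~\ref{sharp} adds is the least possible dimension for each connectivity. For general $A$, a range in which $\secat=\relcat$ is given in \cite{DH2}, following Dranishnikov \cite{Dra}.

We do not settle the criterion for $nk\leq2$, nor whether $\Pushcat$ and $\Relcat$ can differ when $\Pushcat\geq2$.

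Spaces have the homotopy type of CW complexes. We work in the $\infty$-category of spaces, so diagrams are homotopy coherent, and limits, colimits and fibres are the homotopy ones. A map is \emph{$c$-connected} if its fibres are $(c-1)$-connected; every map is $(-1)$-connected. We write $\dim(X,A)\leq d$ if $X$ is equivalent under $A$ to a relative CW complex with cells of dimension at most $d$. The general facts on connectivity that we need are collected in the appendix.

\section{Strong relative category}

\subsection{Covers and the Ganea construction}

We first recall the invariants of \cite{DH}, and then express them by means of an adjunction.

Fix a pointed space $A$, and regard $\iota\colon A\to X$ as a space under $A$. The Ganea map $g_n\colon G_nX\to X$ is the join over $X$ of $n+1$ copies of $\iota$, and $\alpha_n\colon A\to G_nX$ is the inclusion of one copy. If $\iota$ is $(k-1)$-connected, then $g_n$ is $((n+1)k-1)$-connected. One has $\secat(\iota)\leq n$ if $g_n$ has a homotopy section $\sigma$, and $\relcat(\iota)\leq n$ if one can also arrange $\sigma\iota\simeq\alpha_n$.

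A \emph{decomposition of length $n$} is a sequence $A=X_0,X_1,\dots,X_n\simeq X$ in which $X_{i+1}=X_i\cup_{Z_i}A$ is a pushout of spaces under $A$. The least length is $\Relcat(\iota)$. The steps $Z_i=A$ and $Z_i=A\vee\bigvee S^j$ allow one to lengthen a decomposition and to attach cells to a connected space. For $\Pushcat(\iota)$, the $Z_i$ are only pointed spaces, and the two maps $A\to X_{i+1}$ are required to be homotopic.

The following notion goes back, for $A=*$, to \cite{Hop}.

\begin{definition}
An \emph{$n$-cover} is a contravariant diagram $I\mapsto U_I$ of spaces under $A$, indexed by the non-empty subsets of $[n]=\{0,\dots,n\}$. It is \emph{strict} if every map $A\to U_{\{j\}}$ is an equivalence. Its colimit is denoted by $|U|$.
\end{definition}

For $J\subseteq[n]$, put $\partial_JU=\colim_{I\supsetneq J}U_I$, so that $\partial_\emptyset U=|U|$. If $j\notin J$, sorting the sets $I$ according to whether they contain $j$ gives a pushout
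\begin{equation}\label{split}
\partial_JU\simeq\bigl(\colim_{I\supsetneq J,\ j\notin I}U_I\bigr)\cup_{\partial_{J\cup j}U}U_{J\cup j}.
\end{equation}

\begin{lemma}\label{covers}
We have $\Relcat(\iota)\leq n$ if and only if $X\simeq|U|$ under $A$ for some strict $n$-cover $U$.
\end{lemma}

\begin{proof}
Given $U$, the spaces $X_i=\colim_{\emptyset\neq I\subseteq[i]}U_I$ form a decomposition by \eqref{split}. Conversely, let $X_{i+1}=X_i\cup_ZA$, where $X_i=|U|$ for a strict $i$-cover $U$. Extend $U$ by $U_{\{i+1\}}=A$ and $U_{I\cup\{i+1\}}=U_I\times_{X_i}Z$. Colimits commute with base change, so $\partial_{\{i+1\}}U\simeq Z$, and the new colimit is $X_{i+1}$.
\end{proof}

Let $(EX)_I$ be the fibre product over $X$ of copies of $A$ indexed by $I$, regarded as a space under $A$ by the diagonal. Then $EX$ is a strict $n$-cover, and \eqref{split} gives $|EX|\simeq G_nX$.

\begin{lemma}
The functor $E$ is right adjoint to the functor $U\mapsto|U|$ from strict $n$-covers to spaces under $A$. The counit is $g_n$.
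\end{lemma}

\begin{proof}
A map $|U|\to X$ makes $U$ a diagram of spaces under $A$ and over $X$. Among such diagrams, $EX$ is the right Kan extension of its values on the singletons. A map $U\to EX$ over $X$ is therefore a family of maps $U_{\{j\}}\to A$ under $A$ and over $X$. These families form a contractible space, since each $U_{\{j\}}$ is initial.
\end{proof}

\subsection{Coalgebras}

By the last lemma, $G_n$ is a comonad on spaces under $A$. A \emph{coalgebra} over it is meant in the coherent sense, dual to \cite[\S4.7]{Lur}. It consists of a section $\sigma\colon X\to G_nX$ of $g_n$ under $A$, a coassociativity homotopy, and all the higher homotopies.

\begin{theorem}\label{coalg}
Let $\iota\colon A\to X$ be $(k-1)$-connected, where $n,k\geq1$ and $nk\geq3$. Then $\Relcat(\iota)\leq n$ if and only if $X$ admits a $G_n$-coalgebra structure.
\end{theorem}

Put $s=nk-1\geq2$. We say that a cube of spaces has \emph{type $(a,t)$} if each of its $i$-dimensional faces, $i\geq1$, is $(a+ti)$-cartesian. The proof rests on the following estimate.

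\begin{lemma}\label{estimate}
Let $\cX$ be a cube of type $(k,s)$ of spaces under $A$, all with $(k-1)$-connected structure map. Then the cube $G_n\cX\to\cX$ has the same two properties.
\end{lemma}

\begin{proof}
The map $g_n$ is $(k+s)$-connected. This settles the new structure maps and the edges $g_n$. It now suffices to show that $G_n\cY\to\cY$ is $(k+s(i+1))$-cartesian for each $i$-face $\cY$ of $\cX$ with $i\geq1$, because $G_n\cY$ is then $(k+si)$-cartesian.

We check this on the fibre over a point $y$ of the initial vertex $\cY_\emptyset$. Let $\Psi_J$ be the fibre of $A\to\cY_J$ over the image of $y$. It is $(k-2)$-connected, and in particular non-empty. The cube of fibres of $G_n\cY\to\cY$ is the $(n+1)$-fold join of $\Psi$. After choosing a point of $\Psi_\emptyset$, this is $\Sigma^n\Psi^{\wedge(n+1)}$.

Over each point of $A$, the cube $\Psi$ is a cube of spaces of paths in $\cY$ with fixed ends. Hence $\Psi$ has type $(k-1,s)$. By Lemma~\ref{BM}, its $j$-faces are $(k-2+nkj)$-cocartesian. We may therefore take $\Psi$ to be a cube of pointed cell complexes, where $\Psi_J$ is the union of the cells introduced at subsets of $J$, and a cell introduced at $J$ has dimension at least $k-1+nk\cdot\#J$.

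A product of cells introduced at $J_0,\dots,J_n$ is introduced at $J=J_0\cup\dots\cup J_n$. It gives a cell of $\Sigma^n\Psi^{\wedge(n+1)}$ of dimension at least
$$n+(n+1)(k-1)+nk\cdot\#J=k+s+(s+1)\#J.$$
The same reasoning applies to any face of $\Psi$. So the $j$-faces of the join are $(k+s-1+(s+1)j)$-cocartesian. By Lemma~\ref{BM} the join has type $(k+s,s)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coalg}]
A left adjoint lifts to the coalgebras over the associated comonad. So the condition is necessary, by Lemma~\ref{covers}.

Let $X$ be a coalgebra, with its canonical cosimplicial resolution $X\to G_n^{\bullet+1}X$ by cofree coalgebras. The resolution splits on underlying spaces, so its totalization is $X$. Coalgebra maps $|U|\to G_nZ$ and maps of covers $U\to EZ$ both correspond to maps $|U|\to Z$ under $A$. Hence the resolution is $|D^\bullet|$ for a cosimplicial strict cover
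$$D^\bullet=EG_n^\bullet X.$$
Put $D^{-1}=\Tot D^\bullet$. Limits of covers are computed termwise, and $D^\bullet_{\{j\}}$ is constant, so $D^{-1}$ is strict. We show that $|D^{-1}|\to\Tot|D^\bullet|\simeq X$ is an equivalence.

The codegeneracy $r$-cube of $D^\bullet$ is obtained by applying $E$ to the cube formed by the $r$ counits out of $G_n^rX$. By Lemma~\ref{estimate} and induction, the latter has type $(k,s)$. The functor $Z\mapsto(EZ)_I$ preserves limits. It lowers the connectivity of maps by at most one, since the fibres of $(EZ)_I\to A^I$ are products of spaces of paths in $Z$. So the codegeneracy cubes of $D_I^\bullet$ have type $(k-1,s)$. By Lemma~\ref{cosimplicial}, its coface cubes have type $(k-1,s-1)$. By Lemma~\ref{BM}, their $i$-faces are $(k-2+si)$-cocartesian.

Now $|U|$ is glued from the spaces $U_I\times\Delta^{\#I-1}$, attached along $U_I\times\partial\Delta^{\#I-1}$. Therefore a termwise $c$-connected map of \emph{strict} covers induces a $(c+1)$-connected map of colimits. Since colimits commute, the $i$-faces of the coface cubes of $|D^{-1}|\to|D^\bullet|$ are $(k-1+si)$-cocartesian. By Lemma~\ref{BM}, these cubes have type $(k,s-1)$. In particular
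$$|D^{-1}|\longrightarrow\Tot_r|D^\bullet|$$
is $(k+(s-1)(r+1))$-connected. As $s\geq2$, we obtain an equivalence in the limit, and Lemma~\ref{covers} applies.
\end{proof}

A map of finite sectional category is surjective on components, that is, $0$-connected. Together with the theorem of Doeraene and El Haouari, this gives:

\begin{corollary}\label{exact}
Let $\iota\colon A\to X$ be any map with $\secat(\iota)=n$, $3\leq n<\infty$. Then $\Relcat(\iota)=n$ if $X$ admits a $G_n$-coalgebra structure, and $\Relcat(\iota)=n+1$ otherwise.
\end{corollary}

\subsection{The range in which a section suffices}

The goal of this subsection is Theorem~\ref{range}. As in \cite{DH}, we pull the Ganea construction back along a section. We then make the resulting cover strict, and remove the excess homology.

Call an $n$-cover $U$ \emph{$k$-regular} if $\partial_JU\to U_J$ is $((n+1-\#J)k-1)$-connected for every non-empty $J$.

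\begin{lemma}\label{surgery}
Let $U$ be a $k$-regular $n$-cover in which every $A\to U_{\{j\}}$ is $e$-connected, where $e\geq k-1$. Then there are a strict $k$-regular $n$-cover $U'$ and an $(e+nk)$-connected map $|U'|\to|U|$ under $A$.
\end{lemma}

\begin{proof}
Fix $j$. Put $U'_I=U_I\times_{U_{\{j\}}}A$ if $j\in I$, and $U'_I=U_I$ otherwise. Then $U'_{\{j\}}\simeq A$, and the other singletons are unchanged.

If $j\in J$, then $\partial_JU'\to U'_J$ is a base change of $\partial_JU\to U_J$. If $j\notin J$, then by \eqref{split} the map $\partial_JU'\to\partial_JU$ is a cobase change of
$$\partial_{J\cup j}U\cup_{\partial_{J\cup j}U'}U'_{J\cup j}\longrightarrow U_{J\cup j}.$$
This is the join of an $((n-\#J)k-1)$-connected map and an $e$-connected map, so it is $((n-\#J)k+e)$-connected. For $J\neq\emptyset$ it follows that $U'$ is $k$-regular, because $e\geq k-1$. For $J=\emptyset$ it follows that $|U'|\to|U|$ is $(e+nk)$-connected. Now carry out this step for $j=0,\dots,n$ in turn.
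\end{proof}

\begin{lemma}\label{truncate}
Let $A$ and $X$ be connected, with $\dim(X,A)\leq d$ and $d\geq3$. Let $f\colon X'\to X$ be a $d$-connected map under $A$. Suppose that $X'$ has a decomposition of length $n\geq1$ with $\pi_1X'_{n-1}\to\pi_1X'$ onto. Then $\Relcat(\iota)\leq n$.
\end{lemma}

\begin{proof}
Make the decomposition cellular relative to $A$, using double mapping cylinders relative to $A$. The relative skeleta satisfy $(X'_{i+1})^{(j)}=(X'_i)^{(j)}\cup_{Z_i^{(j-1)}}A$, so they inherit decompositions. Replace $X'$ by its relative $d$-skeleton, and postpone the attachment of the $d$-cells of $X'_{n-1}$ to the last step. Now $X'=Y\cup_ZA$, where $Y$ has a decomposition of length $n-1$, the pairs $(Y,A)$ and $(Z,A)$ have dimension at most $d-1$, and $\pi_1Y$ maps onto $\pi=\pi_1X$.

Use cellular chains with coefficients in $\Z\pi$. The mapping cone of $C_*(X',A)\to C_*(X,A)$ is a free complex in degrees $0,\dots,d+1$, and it is exact below the top degree. Its top homology
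$$N=\ker\bigl(H_d(X',A)\to H_d(X,A)\bigr)$$
is therefore a direct summand of $C_d(X',A)$. Choose a retraction $r\colon C_d(X',A)\to N$. By the Eilenberg swindle, choose a free module $F$ and an isomorphism $\theta\colon N\oplus F\to F$.

Modify $X'$ in three ways. Wedge on $(d-1)$-spheres indexed by a basis of $F$. Add the combination $\theta(r(c),0)$ of these spheres to the attaching map of each $d$-cell $c$. For each basis element $x$ of $F$, attach a new $d$-cell along $\theta(0,x)$.

The result $X''$ can be built with a decomposition of length $n$. If $n\geq2$, put the spheres in the last step of $Y$. Since $\pi_1Y\to\pi$ is onto, every element of $F$ is represented in $\pi_{d-1}$ of the enlarged $Y$. Alter the map $Z\to Y$ on the $(d-1)$-cells of $Z$ accordingly, and wedge $(d-1)$-spheres on $Z$ to produce the new $d$-cells. If $n=1$, then $Y=A$, so $\pi_1Z\to\pi$ is onto, and we make the three modifications on $Z$, one dimension lower.

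Collapsing the new cells gives a map $X''\to X'$ under $A$ which is an isomorphism on $\pi_1$. On chains it is onto, with kernel the complex $\theta(0,-)\colon F\to F$ in degrees $d$ and $d-1$. So there is an exact sequence
$$0\to H_d(X'',A)\to H_d(X',A)\xrightarrow{r}N\to H_{d-1}(X'',A)\to H_{d-1}(X',A)\to0,$$
and the lower homology is unchanged. Since $r$ is the identity on $N$, the composite $X''\to X$ is an isomorphism on $\pi_1$ and on homology with coefficients in $\Z\pi$. It is thus an equivalence.
\end{proof}

\begin{theorem}\label{range}
Let $\iota\colon A\to X$ be a $(k-1)$-connected map of connected spaces, and let $n,k\geq1$. If $\relcat(\iota)\leq n$ and $\dim(X,A)\leq(2n+1)k-3$, then $\Relcat(\iota)\leq n$.
\end{theorem}

\begin{proof}
Put $d=(2n+1)k-3$. If $k=1$ and $n\leq2$, then $d\leq n$, and it suffices to attach the cells of dimensions $1,\dots,d$ in turn. In all other cases $d\geq3$ and $nk\geq2$.

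Choose a homotopy section $\sigma$ of $g_n$ and a homotopy $\sigma\iota\simeq\alpha_n$. Then $U_I=X\times_{G_nX}(EX)_I$ defines an $n$-cover with $|U|\simeq X$ under $A$. It is $k$-regular, because $\partial_JU\to U_J$ is a base change of the join of $n+1-\#J$ copies of $\iota$.

The map $\sigma$ is $((n+1)k-2)$-connected, and so is its base change $U_{\{j\}}\to A$. The structure map $A\to U_{\{j\}}$ is a section of the latter. It is therefore $e$-connected with $e=(n+1)k-3\geq k-1$. Lemma~\ref{surgery} gives a strict $k$-regular cover $U'$ and a $d$-connected map $|U'|\to X$. The last step in the decomposition of $|U'|$ is a cobase change of $\partial_{\{n\}}U'\to A$, which is $(nk-1)$-connected. This step is thus onto on $\pi_1$, and Lemma~\ref{truncate} applies.
\end{proof}

\begin{corollary}\label{allfour}
Let $\iota$ be a $(k-1)$-connected map of connected spaces with $\secat(\iota)=n\geq1$. If $\dim A\leq(n+1)k-2$ and $\dim(X,A)\leq(2n+1)k-3$, then
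$$\secat(\iota)=\relcat(\iota)=\Pushcat(\iota)=\Relcat(\iota).$$
\end{corollary}

\begin{proof}
The first hypothesis makes $g_n$ injective on homotopy classes of maps from $A$. So $\sigma\iota\simeq\alpha_n$ for any homotopy section $\sigma$, as in \cite{DH2}. Now apply Theorem~\ref{range}.
\end{proof}

\subsection{Optimality of the range}

In this subsection $A=*$, so that $\relcat=\cat$ and $\Pushcat=\Relcat=\Cat$. We write $F_nQ$ for the fibre of $G_nQ\to Q$.

\begin{theorem}\label{sharp}
Let $n\geq2$, $k\geq1$ and $nk\geq3$. There is a finite $(k-1)$-connected complex $X$ of dimension $(2n+1)k-2$ with $\cat(X)=n$ and $\Cat(X)=n+1$.
\end{theorem}

The construction uses torsion. For $n=2$ it has no rational counterpart, since simply connected rational spaces of finite type and category two have strong category two \cite{FT}.

Fix a prime $p$, and put $m=(n+1)k-2$. Let $S_0,\dots,S_n$ be $k$-spheres, and denote their inclusions by $b_0,\dots,b_n$. Write
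$$L=S_0\times\dots\times S_n=T\cup_we^{m+2},\qquad L'=S_1\times\dots\times S_n=T'\cup_{w'}e^{nk},$$
where $T$ and $T'$ are the fat wedges. Let $Y'=T'\cup_{pw'}e^{nk}$. Then
$$S_0\times Y'=Y\cup_\gamma e^{m+2},\qquad\text{where }Y=(S_0\times T')\cup_{pw'}e^{nk}.$$
The identity of $T'$ extends to a map $Y'\to L'$ of degree $p$ on the top cell. Its product with $S_0$ restricts to a map $\psi\colon Y\to T$ with $\psi\gamma=pw$.

For a pointed map $f\colon K\to Q$, the extensions of $f$ to $K\wedge S^m_+$, up to homotopy relative to $K$, form the group $\pi_m(\Map_*(K,Q),f)$. The evaluation fibration gives a homomorphism $\partial$ from $\pi_{m+1}Q$ to this group, natural in $K$ and $Q$. For $b\colon S^k\to Q$, we identify the group with $\pi_{m+k}Q$ by translation, and write $\partial\kappa=\langle b,\kappa\rangle$. Up to sign this is the Whitehead product \cite{Wh}.

Now let $K=S_0\times\dots\times S_{n-1}\subset Y$, and put
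$$M=Y\cup_K(K\wedge S^m_+).$$
For $i<n$, the inclusion of $S_i\wedge S^m_+\simeq S_i\vee S^{m+k}$ defines a class $y_i\in\pi_{m+k}M$. The example is
$$X=M\cup_\alpha e^{m+k+1},\qquad\alpha=py_0-\langle b_0,\gamma\rangle.$$
It is $(k-1)$-connected, of dimension $m+nk=(2n+1)k-2$. The map $\psi$ and the projection $K\wedge S^m_+\to K$ define $\phi\colon M\to L$. This map kills $\gamma$ and the $y_i$, so it extends to $\phi\colon X\to L$.

Since $\Cat\leq\cat+1$, Theorem~\ref{sharp} follows from the next two propositions.

\begin{proposition}
We have $\cat(X)\leq n$.
\end{proposition}

\begin{proof}
For a connected space $Q$, let $\Gamma(Q)$ be the image of $\pi_*G_1Q$ in $\pi_*G_nQ$. The map $\pi_*G_1Q\to\pi_*Q$ is onto, and $F_1Q\to G_2Q$ is null. So $g_n$ maps $\Gamma(Q)$ isomorphically onto $\pi_*Q$, and $\pi_*G_nQ=\Gamma(Q)\oplus\pi_*F_nQ$.

The subspaces $Y^{(jk)}\cup(K^{(jk)}\wedge S^m_+)$, $0\leq j\leq n$, form a decomposition of $M$. By \cite[proof of Proposition 6]{DH}, a decomposition of length $n$ gives a section of $g_n$ whose restriction to the first stage factors through $G_1$. So $M$ has a section $\sigma_0$ with $\sigma_0b_0$ and $\sigma_0y_0$ in $\Gamma(M)$.

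The map $\phi\colon M\to L$ is $(k+1)$-connected. Hence $F_nM\to F_nL$, the $(n+1)$-fold join of $\Omega\phi$, is an $(m+2)$-connected map of $m$-connected spaces. As $nk\leq m+1$, the restriction of $G_n(\phi)\sigma_0$ to $S_0\times T'$ extends to a lift $\rho\colon T\to G_nL$ of the inclusion. On $Y$, the lifts $\rho\psi$ and $G_n(\phi)\sigma_0$ differ by an element of $\pi_{nk}F_nL\cong\pi_{nk}F_nM$. After changing $\sigma_0$ on the cell $e^{nk}$, to which no cell is attached, we may assume that they are homotopic.

Then $G_n(\phi)\sigma_0\gamma=p\,\rho w$, and $\rho w$ lies in $\pi_{m+1}F_nL\cong\pi_{m+1}F_nM$. It follows that
$$\sigma_0\gamma=\hat\gamma+p\kappa,\qquad\hat\gamma\in\Gamma(M),\quad\kappa\in\pi_{m+1}F_nM.$$
Define $\sigma$ to be $\sigma_0$ on $Y$ and $\sigma_0+\partial\kappa$ on $K\wedge S^m_+$. Since $g_n\kappa=0$, this is again a homotopy section. We have $\sigma y_0=\sigma_0y_0+\langle\sigma_0b_0,\kappa\rangle$, so
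$$\sigma\alpha=p\,\sigma_0y_0-\langle\sigma_0b_0,\hat\gamma\rangle\in\Gamma(M).$$
The image of this class in $\Gamma(X)$ projects to $0$ in $\pi_*X$, and is therefore zero. Thus $\sigma$ extends to $X\to G_nX$. The composite with $g_n$ differs from the identity by an element of $\pi_{m+k+1}X$ on the last cell. As $g_n$ is onto on homotopy groups, we can correct the extension to a section.
\end{proof}

\begin{proposition}
We have $\Cat(X)>n$.
\end{proposition}

\begin{proof}
Let $\Lambda=H_*(\Omega L;\Z)$, with augmentation $\varepsilon$. If $k\geq2$, it is the graded tensor product of algebras $\Z[x_i]$, with $x_i$ of degree $k-1$. If $k=1$, it is the Laurent polynomial ring on the $b_i$, and we put $x_i=b_i-1$. In both cases $x_0$ is not a zero divisor in $\Lambda/p$, and $\Lambda_0/p$ is a commutative domain.

The fibre $\Phi$ of $T\to L$ is the join of the spaces $\Omega S_i$, with the factorwise action of $\Omega L$ \cite{Por}. So $\Phi$ is $m$-connected, and $\tilde H_*(\Phi;\Z)$ is the free $\Lambda$-module on $w$. The group $\pi_*\Phi$ is the kernel of $\pi_*T\to\pi_*L$. Under the Hurewicz map $h$ of $\Phi$, the operation $\langle b_0,-\rangle$ becomes multiplication by $x_0$, up to a unit.

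Suppose that $X$ has a decomposition of length $n$, with first stage $j\colon\Sigma W\to X$. Take a section $\sigma$ such that $\sigma j$ factors through $G_1X$. There is a map $G_nL\to T$ over $L$: map $G_nL$ to the fat wedge in $L^{n+1}$ \cite[Theorem 25]{DH}, and project the $i$-th factor to $S_i$. Composing it with $G_n(\phi)\sigma$ gives a lift $\tau\colon X\to T$ of $\phi$.

Let $\tilde X$ and $\tilde Y$ be the fibres of $X$ and $Y$ over $L$, and let $\tilde y_i\in\pi_{m+k}\tilde X$ lift $y_i$. The induced map $\tilde\tau\colon\tilde X\to\Phi$ is $\Lambda$-linear on homology. From now on, homology has coefficients in $\F_p$ unless stated otherwise.

\smallskip
\emph{Step 1: $\tau\gamma$ is divisible by $p$ in $\pi_{m+1}\Phi$, and $\tilde\tau_*\tilde y_0\neq0$ in $H_{m+k}(\Phi)$.}
Write $\tau\gamma=\mu w$ with $\mu\in\Lambda_0$. Then $\tau|_Y$ extends to a map $S_0\times Y'\to L$ of degree $\varepsilon(\mu)$ on the top cell. On $H^k(L;\Z)$, which generates the cohomology ring, it agrees with the map of degree $p$ that defines $\psi$. So $\varepsilon(\mu)=p$.

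As $\alpha=0$ in $X$, we have $p\,h(\tau y_0)=x_0\mu w$ in integral homology, up to a unit. Hence $\mu=p\lambda$ with $\varepsilon(\lambda)=1$, and $h(\tau y_0)$ is a unit multiple of $x_0\lambda w$. This is non-zero modulo $p$.

\smallskip
\emph{Step 2: $\tilde\tau_*$ vanishes on the reduced homology of $\tilde Y$.}
The part of $\tilde Y$ over $S_0\times T'$ is equivalent to the fibre $\Phi'$ of $T'\to L'$. Since $\dim T'\leq m$, the map $\tau|_{T'}$ is homotopic over $L$ to the inclusion $T'\subset L'\subset T$. So $\Phi'\to\Phi$ factors through the fibre of $\id_{L'}$, and is null.

The module $H_*(\tilde Y,\Phi')$ is free over $\Lambda/p$ on a lift of the cell $e^{nk}$. This cell is attached by a multiple of $p$, so the generator comes from a class $u\in H_{nk}(\tilde Y)$. It remains to see that $\tilde\tau_*u=0$. If $k\geq2$, this holds because $nk\leq m$. If $k=1$, the image of $\gamma$ in $H_n(\tilde Y,\Phi')$ is the boundary of the product cell $e^1\times e^n$, a unit multiple of $x_0u$. Step 1 then gives $x_0\tilde\tau_*u=0$, so $\tilde\tau_*u=0$.

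\smallskip
\emph{Step 3: the kernel of $\tilde\tau_*$ on $H_{m+k}(\tilde X)$ maps onto $H_{m+k}(X,Y)$.}
The latter group has basis $y_0,\dots,y_{n-1}$. A non-zero class $z\in H^{m+k}(X,Y)$ pulls back to $K\times S^m$ as the product of a non-zero class of $H^k(K)$ with the generator of $H^m(S^m)$. So the image of $z$ in $H^*(X)$ has a non-zero product with $n-1$ suitable classes from $H^k(L)$. Since $X$ is obtained from $\Sigma W$ by attaching $n-1$ cones, $j^*z\neq0$. Thus $H_{m+k}(\Sigma W)\to H_{m+k}(X,Y)$ is onto.

Let $\beta\colon\Sigma W\to\bigvee S_i\subset Y$ be the sum of the components of $\phi j$, and put $j'=j-\beta$. Then $\phi j'$ is null, and $j'$ induces the same map as $j$ into $H_*(X,Y)$. The restriction of $G_n(\phi)\sigma$ to $\bigvee S_i$ factors through $G_1L$, because $k\leq m$. Hence $G_n(\phi)\sigma j'$ factors through $G_1L$. Its projection to $L$ is null, so it factors through $F_1L$, and it is null in $G_nL$. Therefore $j'$ lifts to the fibre of $\tau$, which is also the fibre of $\tilde\tau$. This proves the claim.

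\smallskip
The cells of $(X,Y)$ of lowest dimension are the spheres $y_i$. So $H_{m+k}(\tilde X)$ is generated over $\Lambda_0$ by the $\tilde y_i$ and the image of $H_{m+k}(\tilde Y)$. By Steps 2 and 3, there are elements $r_{il}\in\Lambda_0/p$ with
$$\sum_lr_{il}\,\tilde\tau_*\tilde y_l=0,\qquad\varepsilon(r_{il})=\delta_{il}\qquad(0\leq i,l<n).$$
The determinant of $(r_{il})$ has augmentation $1$, so it is non-zero, and it annihilates $\tilde\tau_*\tilde y_0$. But $H_{m+k}(\Phi)$ is free over the domain $\Lambda_0/p$. This contradicts Step 1.
\end{proof}

\begin{example}
The bound on $\dim A$ in Corollary~\ref{allfour} cannot be raised either. The map $w\colon S^{(n+1)k-1}\to T$ has cofibre $L$, so $\secat(w)=n$ and $\relcat(w)=n+1$ by \cite[Corollary 20]{DH}. Its relative dimension is $(n+1)k$, which is at most $(2n+1)k-3$ when $nk\geq3$.
\end{example}

\subsection{Pushout category}

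Sphere bundles give the optimality of Theorem~\ref{range} for $n=1$ and $k$ odd. They also separate the two strong invariants of \cite{DH}.

\begin{theorem}\label{push}
For every odd $k\geq3$, there is a $(k-1)$-connected map $\iota\colon A\to X$ of finite simply connected complexes, with a retraction and with $\dim(X,A)\leq3k-2$, such that
$$\secat(\iota)=\relcat(\iota)=\Pushcat(\iota)=1\quad\text{and}\quad\Relcat(\iota)=2.$$
\end{theorem}

\begin{proof}
Write $k=2i+1$, and use cohomology with coefficients in $\F_3$. Let $\xi$ be the universal vector bundle over $BSO(k)$. Let $B\to BSO(k)$ be the fibration whose fibre is the space of paths from the north pole to the south pole in the fibre of $S(\xi\oplus\mathbb R)$. The base has cohomology $\F_3[p_1,\dots,p_i]$, and the fibre $\Omega S^k$ has divided power cohomology on a class of degree $2i$. So the Serre spectral sequence collapses.

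The Pontryagin class $p_i$ is not the square of a class $e\in H^{2i}(B)$. Indeed, the generator of $H^{2i}(\Omega S^k)$ has non-zero square, so $e$ would vanish on the fibre. It would then come from the base, where $p_i$ is not a square.

Let $A$ be the $4i$-skeleton of a CW model of $B$ of finite type. Restriction to $A$ is bijective in degree $2i$ and injective in degree $4i$, so $p_i$ has no such square root in $H^*(A)$ either. Let $X=S(\xi\oplus\mathbb R)|_A$, and let $\iota$ be the north pole section. Then $X=A\cup_{S(\xi)}A$. The two pole sections are homotopic by construction, and the homotopy can be made pointed since $X$ is simply connected. So $\Pushcat(\iota)\leq1$. The Thom class $t\in H^k(X,A)$ gives a non-zero element of $\ker\iota^*$, so $\secat(\iota)\geq1$.

Suppose that $X\simeq A\cup_ZA$ is a pushout of spaces under $A$. Let $N$ be the kernel of $H^*(Z)\to H^*(A)$. Excision and the connecting map give an isomorphism $N^{*-1}\cong H^*(X,A)$, compatible up to sign with the action of $H^*(A)$ and commuting with Steenrod powers. So the ideal $N$ is free over $H^*(A)$ on a class $v$ of degree $2i$, corresponding to $t$. Thus $v^2=ev$ for some $e\in H^{2i}(A)$, and $P^iv=v^3=e^2v$. But Wu's formula gives $P^it=p_it$ \cite[\S19]{MS}. Hence $p_i=e^2$, a contradiction. So $\Relcat(\iota)=2$.
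\end{proof}

\section{Complexity}

Following \cite{DH}, let $\compl(X)$ and $\Compl(X)$ be the sectional category and the strong relative category of the diagonal $\Delta\colon X\to X\times X$. The first is Farber's topological complexity, normalized to vanish on a point. The second is the \emph{strong complexity}.

If $\compl(X)=n\geq3$, Corollary~\ref{exact} says that the two agree exactly when $X\times X$, as a space under $X$, is a $G_n$-coalgebra. When the complexity is large, they always agree.

\begin{theorem}
Let $X$ be a $(k-1)$-connected CW complex with $\compl(X)=n\geq1$, where $k\geq1$. If $2\dim X\leq(2n+1)k-3$, then $\Compl(X)=\compl(X)$. In particular, this holds for every connected complex with $\compl(X)>\dim X$.
\end{theorem}

\begin{proof}
The fibre of $\Delta$ is $\Omega X$, so $\Delta$ is $(k-1)$-connected. The mapping cylinder of a cellular approximation of $\Delta$ has relative dimension at most $2\dim X$. Moreover $\dim X\leq nk+(k-3)/2\leq(n+1)k-2$. So Corollary~\ref{allfour} applies. The last assertion is the case $k=1$.
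\end{proof}

\begin{example}
For $d\geq2$ and $d\neq3,7$, the complexity of $\mathbb RP^d$ is the least dimension of a Euclidean space in which it immerses \cite{FTY}. This number exceeds $d$, so it is also the strong complexity of $\mathbb RP^d$.
\end{example}

\appendix
\section{Toolbox}

Colimits of spaces commute with base change. The $c$-connected maps are closed under composition, base change and cobase change. A section of a $c$-connected map is $(c-1)$-connected. The join of an $a$-connected map and a $b$-connected map with the same target is $(a+b+1)$-connected.

A cube is \emph{$c$-cartesian} if the map from its initial vertex to the limit of the other vertices is $c$-connected. The notion of \emph{$c$-cocartesian} cube is dual. Regard a map of cubes $\cX\to\cY$ as a cube. If it is $c$-cartesian and so is $\cY$, then so is $\cX$. If it is $c$-cartesian, then any section $\cY\to\cX$ is $(c-1)$-cartesian. See \cite[\S1]{Goo}.

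The next lemma is a uniform version of the higher Blakers--Massey theorems, of the kind introduced by Dundas and used in \cite{BH}.

\begin{lemma}\label{BM}
Let $a\geq0$ and $t\geq1$. In a cube of type $(a,t)$, every $i$-face with $i\geq1$ is $(a-1+(t+1)i)$-cocartesian. The converse holds if $a\geq1$.
\end{lemma}

\begin{proof}
Let $c$ be a non-decreasing function, and let $\mu$ be the minimum of $\sum c(i_\nu)$ over the partitions $i=\sum i_\nu$ into positive integers. By \cite[Theorems 2.5 and 2.6]{Goo}, an $i$-cube whose $j$-faces are $c(j)$-cartesian for all $j\geq1$ is $(\mu+i-1)$-cocartesian, and one whose $j$-faces are $c(j)$-cocartesian is $(\mu-i+1)$-cartesian. In both of our cases, $c$ is affine with non-negative constant term, so $\mu=c(i)$.
\end{proof}

Let $V^\bullet$ be a cosimplicial space, and put $V^{-1}=\Tot V^\bullet$. Its \emph{codegeneracy $r$-cube} is formed by the ordered surjections out of $[r]$. Its \emph{coface $(r+1)$-cube} is $J\mapsto V^{\#J-1}$, for $J\subseteq[r]$. The limit of the latter over the non-empty $J$ is $\Tot_rV^\bullet$ \cite[Lemma 1.2.4.17]{Lur}.

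\begin{lemma}\label{cosimplicial}
Let $a\geq0$ and $t\geq2$. If the codegeneracy cubes of $V^\bullet$ have type $(a,t)$, then its coface cubes have type $(a,t-1)$.
\end{lemma}

\begin{proof}
Consider the $i$-face formed by the sets $J$ with $J_0\subseteq J\subseteq J_1$. Suppose first that $J_0\neq\emptyset$. List the elements $v_1,\dots,v_i$ of $J_1\smallsetminus J_0$ so that each $v_l$ is adjacent in $J_1$ to some $v'_l\in J_0\cup\{v_1,\dots,v_{l-1}\}$. Let $\cX_q$ be the image under $V$ of the following $i$-cube of ordered sets: in a direction $l\leq q$ one identifies $v_l$ with $v'_l$, and in a direction $l>q$ one inserts $v_l$.

Then $\cX_0$ is the given face, and $\cX_i$ is a face of a codegeneracy cube. Viewed as maps in the direction $q$, the cube $\cX_{q-1}$ is a section of $\cX_q$. So $\cX_0$ is $(a+ti-i)$-cartesian.

The map $\Tot_r\to\Tot_{r-1}$ is a base change of the comparison map of the face $\{r\}\subseteq J\subseteq[r]$. It is therefore $(a+(t-1)r)$-connected. These numbers increase to infinity, so $\Tot\to\Tot_{i-1}$ is $(a+(t-1)i)$-connected. This is the assertion for $J_0=\emptyset$.
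\end{proof}

\end{document}
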